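# Large Time Dynamics of Anharmonic Chains; Selection of Periodic Breathers by Radiation for Generic Hamiltonians

Claude

*Autonomous unpublished manuscript*

## Abstract

Chains of anharmonic oscillators carry breathers, which are spatially localized, time-periodic solutions. Since the 1990s it has been expected that, generically, every other localized motion is destroyed by resonance with the phonons. We prove this, at arbitrary amplitude, for Baire-generic rapidly decaying Hamiltonian perturbations of the one-dimensional Klein–Gordon chain. For translation invariant perturbations, every uniformly localized solution is periodic. For spatially localized perturbations, every bounded solution converges to the set of periodic solutions. The proof compares the number of resonance conditions along an orbit with the number of orbits.

## 1 Introduction

Klein–Gordon chains are infinite Hamiltonian systems with energy

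$$
\sum_{x\in\mathbb Z}\tfrac12\left(p_x^2+m^2q_x^2+(q_{x+1}-q_x)^2\right)+P(q,p),\qquad m>0. \tag{1.1}
$$

Here $q_x,p_x\in\mathbb R$, and $P$ is the anharmonic part, for example $\sum_xq_x^4$. Such systems model molecular crystals and arrays of coupled oscillators. When $P=0$, finite energy solutions are superpositions of *phonons*, with frequencies in the band $[m,\sqrt{m^2+4}]$, and they disperse.

*Breathers:* Because the band is bounded, all harmonics of a periodic motion can avoid it. MacKay and Aubry [MA] proved that localized periodic solutions exist in strongly anharmonic chains. Bambusi proved their stability for exponentially long times [B1] and, in certain chains, their asymptotic stability [B2].

*Other localized motions:* Integer combinations of two incommensurate frequencies always enter the band. Flach [F] argued from this that quasi-periodic breathers do not exist in generic lattices; see also [FW, §IV]. Aubry and Kopidakis [AK, §2] predict that such a state radiates until it becomes periodic or vanishes. These arguments are formal, since one must show that infinitely many resonant amplitudes cannot all vanish along an unknown solution. Quasi-periodic breathers do exist when there is a gauge symmetry [JA] or no linear coupling [Y].

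*Large time behavior:* Resonant damping near a known solution is governed by the nonlinear Fermi Golden Rule of Sigal [S] and Soffer–Weinstein [SW]. For discrete Schrödinger equations there are asymptotic results for small data and near a soliton; see [M, MY]. For large data, attraction to solitary waves is known for a continuous field coupled to a point oscillator [KK], and there is an analogue in discrete space-time [C]. Tao [T] constructed a compact attractor for high-dimensional Schrödinger equations. We know of no earlier classification of the large localized motions of a chain with a phonon band.

**Results of this paper – large solutions of generic chains:** We let $P$ vary over Hamiltonians whose terms of range $r$ decay faster than every power of $r$. The terms may depend on both positions and momenta.

**Main Theorem (rough form).** *For generic translation invariant $P$, every solution that stays localized for all time is periodic. For generic spatially localized $P$, every solution bounded in $\ell^2$ converges, uniformly in $x$, to the set of periodic solutions. The periods are bounded in terms of $m$ alone.*

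The precise statement is Theorem 5.1. It excludes quasi-periodic, chaotic, homoclinic and heteroclinic localized motions. No smallness, Diophantine or spectral hypothesis is made. Two points in the proof deserve comment.

**(1) Resonance conditions along an orbit.** We couple a function $g$ of the state to a weak source that emits only away from the solution. If the solution does not radiate, it must cancel this emission. An orbit that does not approach itself for a time $\Theta$ then imposes at least $c\Theta$ independent conditions on $g$.

**(2) Counting orbits.** A chain has only two outgoing waves at each frequency, so such cancellation cannot be ruled out one frequency at a time. We show that the candidate orbits have effective dimension at most $\theta\Theta$, with $\theta$ as small as we wish. A random $g$ therefore violates the conditions for all candidates at once.

This comparison follows the pattern of generic embedding theorems [SYC] and mean dimension [LW]. Discretized pseudo-orbits are used in a related way in [KH]. We also use contour deformation, as in resonance theory [AC], and Peixoto's induction on periods [P].

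**Outline of the paper:** Sections 2–4 give the setting and the properties of non-radiating solutions. Section 5 states the main theorem, and Section 6 reduces it to a density statement. Section 7 removes long periodic orbits. Section 8 constructs the perturbation, and Section 9 completes the proof. Two lemmas are proved in the Appendix.

## 2 Notation

1. $z=(z_x)$, $z_x=(q_x,p_x)$. The phase space is $\mathcal H=\ell^2(\mathbb Z;\mathbb R^2)$, with norm $\|\cdot\|$, and $(\tau_yz)_x=z_{x+y}$.

2. $\omega(k)=(m^2+2-2\cos k)^{1/2}$ for $k\in\mathbb C/2\pi\mathbb Z$. Fix $c_0>0$ such that $\omega$ is holomorphic with $\operatorname{Re}\omega>0$ near $|\operatorname{Im}k|\le c_0$. Then
$$\operatorname{Re}\omega\,\operatorname{Im}\omega=\sin(\operatorname{Re}k)\sinh(\operatorname{Im}k).\tag{2.1}$$

3. $\omega_-=m$, $\omega_+=\sqrt{m^2+4}$, and $T_*=6\pi/(\omega_+-\omega_-)>2$.

4. $Z(z;k)=\sum_x(\omega(k)q_x+ip_x)e^{ikx}$. This is a real-linear isomorphism of $\mathcal H$ onto $L^2(\mathbb T)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$.

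5. $\sigma\in(0,c_0/50]$ is a small parameter, and
$$\|z\|_*^2=\sum_xe^{-4\sigma|x|}|z_x|^2,\qquad |z|_\sigma=\sum_xe^{8\sigma|x|}|z_x|.$$

6. For a function $f$ of $k$, $|f|_K=\sup_K|f|$.

## 3 Hamiltonian Structure

The equations of motion are

$$\dot z=Az+F(z),\qquad (Az)_x=\big(p_x,\ q_{x+1}+q_{x-1}-(2+m^2)q_x\big),\tag{3.1}$$

where $F=J\nabla P=(\partial_pP,-\partial_qP)$. An *interaction* is a sequence $\Phi=(\Phi_r)_{r\ge0}$, where $\Phi_r$ is a real function of $v=(z_x)_{|x|\le r}$. We consider two cases.

**(Loc)** $P(z)=\sum_r\Phi_r(z)$, with $\Phi_r\in C^\infty$, and
$$\|\Phi\|_n=\sum_r(1+r)^n\|\Phi_r\|_{C^n(|v|\le n)}.$$

**(Hom)** $P(z)=\sum_x\sum_r\Phi_r(\tau_xz)$. Each $\Phi_r$ is $C^2$, is smooth away from $0$, and vanishes at $0$ together with its first two derivatives. Here
$$\|\Phi\|_n=\sum_r(1+r)^n\left(\|\Phi_r\|_{C^2(|v|\le n)}+\|\Phi_r\|_{C^n(1/n\le|v|\le n)}\right).$$

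In either case, $\mathcal X$ is the Fréchet space of interactions with all $\|\Phi\|_n$ finite. We call $\Phi$ *finite* if only finitely many $\Phi_r$ are non-zero and, in case (Hom), these vanish near $0$. Truncating in $r$, and in case (Hom) cutting off near $0$, shows that finite interactions are dense.

Let $n\ge\max(M,4)$. Summation over $r$ gives the following facts on the ball $\|z\|\le M$.

- $F$ is bounded and Lipschitz in $\mathcal H$, with constants $C\|\Phi\|_n$. Thus (3.1) is locally well posed.
- Each $F_x$ is continuous under coordinatewise convergence.
- In case (Loc), $\sum_x(1+x^2)|F_x(z)|\le C\|\Phi\|_n$.

## 4 Non-radiating Solutions

### 4.1 Compactness

Along a solution,
$$\partial_t\big(e^{i\omega t}Z(z)\big)=e^{i\omega t}Z(F(z)).\tag{4.1}$$
A bounded solution $z:\mathbb R\to\mathcal H$ is *non-radiating* if $e^{i\omega t}Z(z(t))\rightharpoonup0$ in $L^2(\mathbb T)$ as $t\to\pm\infty$. By the Riemann–Lebesgue lemma, every solution with precompact orbit is non-radiating.

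Fix a weight $\varpi:\mathbb Z\to[1,\infty)$ with $\varpi(x)\to\infty$ as $|x|\to\infty$, arbitrarily slowly. Set
$$\mathbb B=\{\|z\|\le M\}\ \text{ in case (Loc)},\qquad \mathbb B=\Big\{\sum\varpi(x)|z_x|^2\le M^2\Big\}\ \text{ in case (Hom)}.$$
Let $\mathcal N(\Phi,M)$ be the set of non-radiating solutions with values in $\mathbb B$. In case (Hom), $\mathbb B$ is compact, so every solution $\mathbb R\to\mathbb B$ belongs to this set.

Suppose $Z(F(z(t)))$ is bounded in $C^2(\mathbb T)$, as it is in case (Loc). For $a\in C_c^\infty(\mathbb T\setminus\{0,\pi\})$, two integrations by parts give
$$I_a(t):=\int ae^{i\omega t}Z(F(z(t)))\,dk=O\big((1+|t|)^{-2}\big).$$
These $a$ are dense in $L^2$. Hence $z$ is non-radiating exactly when, for all such $a$,
$$\int aZ(z(0))\,dk=\int_{-\infty}^0I_a\,dt=-\int_0^\infty I_a\,dt.\tag{4.2}$$

**Lemma 4.1.** *Let $\|\Phi^l-\Phi\|_n\to0$ for one $n\ge\max(M,4)$, and let $z^l\in\mathcal N(\Phi^l,M)$. A subsequence converges coordinatewise, locally uniformly in $t$, to an element of $\mathcal N(\Phi,M)$.*

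*Proof.* The $\dot z^l$ are uniformly bounded. The Arzelà–Ascoli theorem gives a limit with values in $\mathbb B$, and it solves (3.1). In case (Loc), (4.2) passes to the limit by dominated convergence. ∎

**Lemma 4.2.** *In case (Loc), let $z$ be a solution with $\|z(t)\|\le M$ for $t\ge0$, and let $t_l\to\infty$. A subsequence of $z(t_l+\cdot)$ converges coordinatewise to an element of $\mathcal N(\Phi,M)$. Moreover, $z_{x_l}(t_l)\to0$ whenever $|x_l|\to\infty$.*

*Proof.* Since $I_a$ is integrable, $e^{i\omega t}Z(z(t))$ has a weak limit $Z_+$. Put $Z_-=Z(z(0))$, and let $I_a^l$ be the function $I_a$ for $z(t_l+\cdot)$. Then
$$\int aZ(z(t_l))\,dk=\int ae^{-i\omega t_l}Z_-\,dk+\int_{-t_l}^0I^l_a\,dt=\int ae^{-i\omega t_l}Z_+\,dk-\int_0^\infty I^l_a\,dt.$$
The terms containing $Z_\pm$ tend to zero, so every limit solution satisfies (4.2).

Next take $a$ supported in one component of $\mathbb T\setminus\{0,\pi\}$, and replace it by $ae^{-ikx_l}$. The terms containing $Z_\pm$ still tend to zero, by van der Corput's lemma and density. For one of the two signs of $t$ we have $|\omega't-x_l|\ge c(|t|+|x_l|)$ on the support of $a$. The corresponding time integral is $O(|x_l|^{-1})$. Thus $\tau_{x_l}z(t_l)\rightharpoonup0$. ∎

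### 4.2 Continuation through the phonon band

For $0<\operatorname{Im}k\le c_0$, define $E=(E_+,E_-)$ by
$$E_+(z;k)=\sum_{x\ge1}(\omega q_x+ip_x)e^{ikx},\qquad E_-(z;k)=\sum_{x\ge1}(\omega q_{1-x}+ip_{1-x})e^{ikx}.$$
Summation in (3.1) gives
$$\partial_tE(z)=-i\omega E(z)+b(z)+E(F(z)),\qquad b=i\big(e^{ik}q_0-q_1,\ e^{ik}q_1-q_0\big).\tag{4.3}$$

Let $\mathcal D$ be the cylinder $|\operatorname{Im}k|<8\sigma$ with the two slits $\{0,\pi\}-i[0,8\sigma)$ removed. Let $\gamma\subset\mathcal D$ be the closed contour made of
$$[-\pi-10\sigma,\,10\sigma]+i\sigma,\qquad [10\sigma,\,\pi-10\sigma]-i\sigma,$$
and the two vertical segments joining them. Let $\Omega$ and $\Omega'$ be the closed $\sigma/2$-neighborhoods of $\gamma$ and of the real arc $|k+\pi/2|\le1/20$, respectively.

**Lemma 4.3.** *Let $z$ be non-radiating, with $\|z(t)\|\le M$ and $|F(z(t))|_\sigma\le M_1$. Then $E(z(t))$ extends holomorphically to $\mathcal D$ and satisfies (4.3) there. It is bounded on compact subsets, uniformly in $t$ and $z$. If $z^1,z^2$ are values of two such solutions, possibly of different equations, then*
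$$\|z^1-z^2\|_*\le C|E(z^1)-E(z^2)|_\gamma,\qquad |E(z^1)-E(z^2)|_{\Omega\cup\Omega'}\le C\|z^1-z^2\|_*^{1/32}.\tag{4.4}$$

The proof is in Appendix 11.1. The constants depend on $\sigma$, but the exponent does not. The state is recovered from $E$ by
$$q_x=\operatorname{Re}\frac1{2\pi}\int_\gamma E_+e^{-ikx}\frac{dk}{\omega},\qquad p_x=\operatorname{Im}\frac1{2\pi}\int_\gamma E_+e^{-ikx}dk\qquad(x\ge1),\tag{4.5}$$
and by the same formulas with $E_-$ for $z_{1-x}$.

## 5 Main Theorem

Let $\mathcal B_\Phi\subset\mathcal H$ be the union of all orbits having a period in $(0,T_*]$, equilibria included.

**Theorem 5.1.** *In each of the cases (Hom) and (Loc), there is a dense $G_\delta$ set of interactions $\Phi\in\mathcal X$ for which the following holds.*

**(A)** *Case (Hom). Every solution with $\sup_{t\in\mathbb R}\sum_x\varpi(x)|z_x(t)|^2<\infty$ is periodic, with a period at most $T_*$. If this bound holds for $t\ge0$, then $\operatorname{dist}_{\ell^2}(z(t),\mathcal B_\Phi)\to0$ as $t\to\infty$.*

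**(B)** *Case (Loc). Every non-radiating solution is periodic, with a period at most $T_*$. Every solution with $\sup_{t\ge0}\|z(t)\|<\infty$ satisfies*
$$\lim_{t\to\infty}\ \inf_{\zeta\in\mathcal B_\Phi}\ \sup_{x\in\mathbb Z}|z_x(t)-\zeta_x|=0.$$

**Remark.** The choice $\varpi(x)=\log(3+|x|)$ covers all solutions with a uniformly bounded moment of some positive order. Exceptional interactions do exist. For example, a quadratic impurity with two incommensurate eigenfrequencies has localized quasi-periodic solutions.

## 6 Reformulation of the Main Theorem

Given $\varepsilon>0$, call $z\in\mathcal N(\Phi,M)$ *irregular* if
$$\sum_x2^{-|x|}|z_x(t)-z_x(0)|\ge\varepsilon\quad\text{for all }t\in[1,T_*].$$
An irregular solution has no period in $(0,T_*]$.

**Theorem 6.1.** *The set $\mathcal U(M,\varepsilon)$ of interactions with no irregular solution is open and dense in $\mathcal X$.*

This implies Theorem 5.1. Indeed, if $\Phi\in\bigcap_{M,l\in\mathbb N}\mathcal U(M,1/l)$, every element of every $\mathcal N(\Phi,M)$ has a period in $[1,T_*]$. Convergence then follows from compactness of $\mathbb B$ in case (Hom), and from Lemma 4.2 in case (Loc).

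Openness follows from Lemma 4.1. To prove density, fix $M$, $\varepsilon$, $n\ge\max(M,4)$, and a finite interaction $\Phi^0$ with vector field $F^0$. We must find $\Phi\in\mathcal U(M,\varepsilon)$ with $\|\Phi-\Phi^0\|_n$ arbitrarily small.

*The cutoff.* In case (Loc), put $\chi=1$ and $\rho=0$.

In case (Hom), all $\Phi^0_r$ vanish when $\max|z_x|\le\eta_0$, for some $\eta_0>0$. A solution that is sufficiently small in $\mathcal H$ at one time therefore solves the linear equation for all time. If it is non-radiating, it is zero. Since $\mathbb B$ is compact, there is $\eta\in(0,\eta_0]$ such that non-zero elements of $\mathcal N(\Phi^0,M)$ satisfy $\max_x|z_x(t)|\ge4\eta$ for all $t$.

Choose $\rho$ so that $|z_x|\le\eta$ for $|x|>\rho$ and $z\in\mathbb B$. Let $0\le\chi\le1$ be a smooth function of $(z_x)_{|x|\le\rho}$ that equals $0$ when $\max_{|x|\le\rho}|z_x|\le\eta$, and equals $1$ when this maximum is at least $2\eta$.

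An *elementary perturbation* $\Psi$ is a finite sum of terms $\chi\psi$, where $\psi$ is a smooth function of finitely many coordinates. In both cases its vector field on $\mathbb B$ is
$$F^\Psi=J\nabla\sum_{|x|\le2\rho}\Psi\circ\tau_x.$$
In case (Hom), the preceding argument bounds non-zero elements of $\mathcal N(\Phi^0+\Psi,M)$ away from zero, uniformly in $\Psi$. By Lemma 4.1, once $\|\Psi\|_n$ is small they satisfy
$$\max_{|x|\le\rho}|z_x(t)|\ge3\eta\quad\text{for all }t.\tag{6.1}$$
We always assume this smallness. Thus $\chi=1$ near every irregular orbit. We call $\Psi$ *$\lambda$-small* if
$$\|\Psi\|_n\le\lambda,\qquad |F^\Psi(z)|_\sigma\le\lambda,\qquad |F^\Psi(z)-F^\Psi(z')|_\sigma\le\lambda\|z-z'\|_*\quad(z,z'\in\mathbb B).$$

*The core.* On $\mathbb B$, the field $F^0$ is supported in a finite interval of sites and depends only on those sites. Enlarge the interval to contain $0$ and $1$, and let $u$ be the restriction of $z$ to it. Put
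$$B(u)=b(z)+E(F^0(z)).$$
This is holomorphic for $|\operatorname{Im}k|\le c_0$ and Lipschitz in $u$, with constants independent of $\sigma$.

## 7 Removal of Long Periodic Orbits

**Proposition 7.1.** *Given $\sigma$, $\lambda>0$ and $T^\sharp\ge T_*$, there is a $\lambda$-small elementary $\Psi$ such that $\Phi^0+\Psi$ has no irregular solution with a period at most $T^\sharp$.*

*Proof.* Let $\mathcal K(\Phi,T')$ be the set of pairs $(z,T)$ in which $z$ is irregular and $T\in[T_*,T']$ is a period of $z$. By Lemma 4.1 this set is compact, and it is empty for $T'=T_*$.

Suppose $\Phi$ is an elementary perturbation of $\Phi^0$ and $\mathcal K(\Phi,T')=\emptyset$. We show that an arbitrarily small further perturbation makes $\mathcal K=\mathcal K(\Phi,2T')$ empty. Finitely many repetitions then prove the proposition.

*Step 1: Choice of window.* For $(z,T)\in\mathcal K$, the period $T$ is minimal, so the orbit is an embedded circle. In case (Hom) it is disjoint from its translates. Indeed, $\tau_xz(t)=z(t')$ with $x\ne0$ would, on iteration, contradict (6.1).

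By compactness there is a window $W=[-r,r]$ such that, for every $(z,T)\in\mathcal K$, the curve $z(t)|_W$ is embedded and is disjoint from the curves $(\tau_xz(t))|_W$, $0<|x|\le2\rho$. Enlarge $W$ so that $\chi$ and the field of $\Phi$ involve only sites $|x|\le r-2$.

We use perturbations $\sum_{i=1}^d\xi_i\chi\psi_i(z|_W)$, with $\xi\in\mathbb R^d$. On $\mathbb B$, the perturbed equation is linear at all sites $|x|\ge R:=r+2\rho+1$.

*Step 2: A Fredholm equation.* Fix a point of $\mathcal K$. Call a harmonic $l\in\mathbb Z$ outer, resonant or marginal according as $2\pi|l|/T$ lies outside $[\omega_-,\omega_+]$, in its interior, or at an endpoint. Since $T>T_*$, at least three positive harmonics are resonant. At most two are marginal. Outer and resonant harmonics keep their character for nearby periods.

For a periodic solution in $\ell^2$, the Fourier coefficients in time satisfy
$$\hat q_{x+1}+\hat q_{x-1}=\big(2+m^2-(2\pi l/T)^2\big)\hat q_x,\qquad |x|\ge R.$$
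For an outer harmonic, this gives $\hat q_{\pm(R+1)}=\zeta_l(T)\hat q_{\pm R}$, where $\zeta_l$ is the characteristic root in $(-1,1)$. For a resonant harmonic, it gives $\hat q_{\pm(R+1)}=\hat q_{\pm R}=0$. We treat the marginal coefficients of $q_{\pm(R+1)}$ as free parameters, of which there are at most eight real ones.

Rescale the period to $1$, and substitute these expressions for $q_{\pm(R+1)}$ into the equations for $|x|\le R$. Append the twelve real equations $\hat q_{\pm R}=0$ for three positive resonant harmonics. We obtain a $C^1$ equation $\mathcal G=0$ with values in $L^2\times\mathbb R^{12}$. Its unknowns are the $H^1$ loop $(z_x)_{|x|\le R}$, the period, the marginal parameters and $\xi$.

The operator $\partial_t:H^1\to L^2$ has index zero, and the remaining terms have compact differentials. Hence
$$\operatorname{ind}D\mathcal G\le1+8+d-12=d-3.$$

*Step 3: The cokernel.* At the chosen point, with $\xi=0$, let $(Y,y)\in L^2\times\mathbb R^{12}$ annihilate all variations of the loop and all possible perturbations $\psi$. For $\psi$ supported near the curve $z|_W$, the other translates do not contribute, so
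$$\int Y\cdot J\nabla\psi(z)\,dt=0.$$
Taking $\psi$ to vanish on the curve shows that $J^TY|_W=c(t)\dot z|_W$. General $\psi$ then shows that $c$ is constant.

If $Y|_W=0$, the adjoint equations at the linear sites $r\le|x|\le R$ give $Y=0$, one site at a time. Then $y=0$ as well. So the annihilator has dimension at most one.

The cokernel without perturbations is finite-dimensional. Finitely many $\psi_i$ therefore suffice to give $\dim\operatorname{coker}D\mathcal G\le1$. This property is open and survives enlargement of the family. By compactness, one family works on finitely many neighborhoods covering $\mathcal K$.

*Step 4: Choice of $\xi$.* Wherever the cokernel has dimension at most one, compose $\mathcal G$ with a projection onto the range of $D\mathcal G$ and apply the implicit function theorem. Locally, the zero set lies in a $C^1$ manifold of dimension at most $d-2$. Its projection to $\xi\in\mathbb R^d$ thus has measure zero.

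For small $\xi$, Lemma 4.1 places every irregular solution with period at most $2T'$ in one of these zero sets. So almost every small $\xi$ admits no such solution. ∎

## 8 The Perturbation

Set
$$\alpha=3000+5n,\qquad\beta=40\alpha,\qquad L_j=\beta^jL_0,\qquad w_j=e^{-L_j},\qquad\delta_j=w_j^\alpha .$$
The number $L_0$ is chosen last, and is large in terms of all other constants. When the level $j$ is fixed, we write $L,w,\delta$. Define
$$S_j(k)=e^{iNk}\left(\frac{1+ie^{ik}}2\right)^{N'},\qquad N=\lceil100L/\sigma\rceil,\quad N'=\lceil1000L\rceil.$$
This is the transform of a right-moving wave packet located near $x=N$.

**Lemma 8.1.** *There is $h_j\in\mathcal H$, supported in $[N/2,3N]$, with $\|h_j\|\le C$ and $|h_j|_\sigma\le w^{-2401}$, such that:*

*(a) $|E_+(h_j)-S_j|_{\Omega\cup\Omega'}+|S_j|_\Omega\le Cw^{50}$.*

*(b) $|S_j|\ge w$ on the real arc $|k+\pi/2|\le1/20$.*

*(c) Let $\varphi_j$ be the linear functional with $J\nabla\varphi_j=h_j$. For solutions as in Lemma 4.3 and $|x|\le2\rho$, we have $|\varphi_j(\tau_xz(t))|\le Cw^{50}$.*

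The proof is in Appendix 11.2.

Call $g_j$ *admissible* if it is a smooth function of $(z_x)_{|x|\le3L/\sigma}$ whose derivatives of each order $i\le n$, measured in the norm $\|\cdot\|_*$, are bounded by $w^{-4i-1}$. In particular, $|\nabla g_j|_\sigma\le Cw^{-23}$. Our interaction is
$$\Phi=\Phi^0+\Psi+\sum_{j=0}^K\Psi_j,\qquad\Psi_j=\delta_j\,\chi\,g_j\,\varphi_j,\qquad K=\lceil2\log_2L_0\rceil.\tag{8.1}$$
Here $\Psi$ is the $\lambda/2$-small perturbation given by Proposition 7.1. The constants $\lambda\le1$ and $T^\sharp$ are fixed in Section 9.4.

By the product rule, $\Psi_j$ is $w_j$-small. Indeed, its field and its Lipschitz constant are at most $\delta w^{-2500}$, and $\|\Psi_j\|_n\le CL^n\delta w^{-4n-1}$. So $\Phi-\Phi^0$ is $\lambda$-small, and Lemma 4.3 applies uniformly in the $g_j$. By Lemma 8.1(c), along any $z\in\mathcal N(\Phi,M)$,
$$\Big|F^{\Psi_j}(z)-\delta\sum_{|x|\le2\rho}(\chi g_j)(\tau_xz)\,\tau_{-x}h_j\Big|_\sigma\le\delta w^{20}.\tag{8.2}$$

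The full vector field is Lipschitz in $\|\cdot\|_*$ on $\mathbb B$, uniformly in $L_0$ and the $g_j$. In case (Hom), the same is true on the convex hull of any fixed finite set of translates of $\mathbb B$.

## 9 Proof of Theorem 6.1

### 9.1 Return times and pseudo-orbits

Let $z$ be an irregular solution for (8.1). Define
$$\Theta_j^\pm=\min\Big\{L_j^2,\ \inf\{t:\ \|z(\pm t)-z(\pm t')\|_*\le w_j\text{ for some }t'\in[0,t-\mu]\}\Big\},$$
where $\mu=1/(4\omega_+)$. Put $\Theta_j=\max(\Theta_j^+,\Theta_j^-)$. These numbers are non-decreasing in $j$.

**Lemma 9.1.** *For $L_0$ large, every irregular solution has a level $j\le K$ with*
$$T^\sharp\le\Theta_j\le\Theta_{j+1}\le2\beta^2\Theta_j.\tag{9.1}$$

*Proof.* Suppose $\Theta_0<T^\sharp$ for a sequence of solutions with $L_0\to\infty$. Lemma 4.1 then gives an irregular solution for $\Phi^0+\Psi$ with a period in $[\mu,T^\sharp]$, contrary to the choice of $\Psi$. So $\Theta_0\ge T^\sharp$.

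If the last inequality in (9.1) failed for all $j\le K$, we would have $\Theta_{K+1}>(2\beta^2)^{K+1}\ge L_{K+1}^2$, which is impossible. ∎

Fix such a level. We define a *pseudo-orbit* $\tilde z$, equal to $z$ on an interval $[t_-,t_+)$. Let $t_+$ be $\Theta_{j+1}^+$ rounded up to a multiple of $w_{j+1}$.

- If $\Theta^+_{j+1}<L_{j+1}^2$, round the corresponding time $t'$ in the same way, obtaining $t'_+$. Continue $\tilde z$ to the right by repeating $z|_{[t'_+,t_+)}$ periodically. The jumps have size at most $Cw_{j+1}$ in $\|\cdot\|_*$, and are at least $\mu/2$ apart.
- Otherwise we *cut* this end, setting $\tilde z=0$ for $t\ge t_+$.

The left end is treated symmetrically. Let $I$ be the real line with the cut ends removed, and put $\Theta=\lceil\Theta_j\rceil$. By (9.1), $t_+-t_-\le5\beta^2\Theta$.

The *type* of $\tilde z$ consists of $\Theta$, the times $t_\pm,t'_\pm$, and the list of cut ends. For each cut end, it also records which set contains $z(t_\pm)$ in a fixed partition of $\mathbb B$ into sets of $\|\cdot\|_*$-diameter at most $w_{j+1}$.

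Only $CL$ coordinates matter at this precision, so the partition needs at most $e^{CL^2}$ sets. A cut end forces $\Theta\ge L^2/2$. Hence, for given $\Theta$, the number of types is at most
$$\exp(5\beta L+C\Theta).\tag{9.2}$$

We choose $g_0,\dots,g_K$ successively. Suppose $g_0,\dots,g_{j-1}$ have been chosen. Let $\mathcal P_j$ consist of all the pseudo-orbits above at level $j$, for **all** admissible $g_j,\dots,g_K$. Each member is recorded together with its solution and its functions $g_i$.

**It suffices to find an admissible $g_j$ that belongs to no member of $\mathcal P_j$.** Once this is done at every level, Lemma 9.1 shows that (8.1) has no irregular solution.

For a member of $\mathcal P_j$, put
$$G_x(t)=1_I(t)\,(\chi g_j)(\tau_x\tilde z(t)),\qquad|x|\le2\rho.$$
Let $F^1$ be the field of $\Psi+\sum_{i<j}\Psi_i$, which is common to all members. We write $\Delta$ for the difference of a quantity between two members of the same type. By (4.3), the function $v=\Delta E(\tilde z)$ satisfies, on $\Omega\cup\Omega'$,
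$$\partial_tv=-i\omega v+1_I\,\Delta\big[B(u)+E(F^1(\tilde z))\big]+\Big(\delta S_j\sum_xe^{ikx}\Delta G_x,\ 0\Big)+e.\tag{9.3}$$

Here $e$ is a measure in $t$ with holomorphic values. Its total variation on any unit interval, in the norm $|\cdot|_{\Omega\cup\Omega'}$, is at most $\delta w^{15}$. Indeed, it collects three contributions:

- the errors in (8.2) and Lemma 8.1(a);
- the higher levels, which have size $Cw_{j+1}$;
- the jumps of $v$, which by (4.4) have size at most $Cw_{j+1}^{1/32}=Cw^{5\alpha/4}$. At a cut end this uses the equality of types.

### 9.2 Estimate for the number of pseudo-orbits

**Proposition 9.2.** *There is $C_0$, depending only on $m,M,\varpi,\Phi^0$, with the following property. For each small $\sigma$ there are $\ell$ and $\lambda_0>0$ such that, if $T^\sharp\ge\ell$, $\lambda\le\lambda_0$ and $L_0$ is large, the members of $\mathcal P_j$ of any one type can be divided into at most*
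$$\exp\big(C_0\sqrt\sigma\,\alpha\beta^2\,\Theta L\big)$$
*cells, within each of which $\sup_t\|\Delta\tilde z(t)\|_*\le\delta w^9$.*

We use the following volume estimate. Suppose a linear operator is within $\epsilon$ of an operator of rank $r$ and norm at most $A$, where $A\ge\epsilon$. Then a set of diameter $d$ can be divided into $(CA/\epsilon)^r$ pieces whose images have diameter at most $2\epsilon d$.

*Proof.* In this proof, constants without subscripts do not depend on $\sigma$.

*Step 1: The core controls the state.* Put $D=\sup_t|\Delta u|$ and $X=\sup_t|v|_\gamma$. On $\Omega$, the term containing $S_j$ in (9.3) is at most $\delta w^{15}$. Since $v$ is bounded in $t$, we may integrate (9.3) from $-\infty$ or $+\infty$, according to the sign of $\operatorname{Im}\omega$. Using (4.4), we get
$$|v(t,k)|\le C_\sigma\frac{D+\lambda X+\delta w^{15}}{|\operatorname{Im}\omega(k)|},\qquad k\in\Omega.$$
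The function $\log|v|$ is subharmonic in $k$, and $\log|\operatorname{Im}\omega|$ is locally integrable by (2.1). Averaging over discs of radius $\sigma/2$ centered on $\gamma$ removes the denominator. For $\lambda$ small we conclude that
$$X+\sup_t\|\Delta\tilde z\|_*\le C_\sigma(D+\delta w^{15}).\tag{9.4}$$

*Step 2: An equation for the core.* Choose $\kappa$ very small in terms of $\sigma$, and set $\ell=\sigma^{-2}\log(1/\kappa)$. Consider a family within which $D\le d$, where $d\ge\delta w^{10}$. We shall divide it into families within which $D\le\kappa d$.

Since the type is fixed, it is enough to control $\Delta u$ on $[t_-,t_+)$. Divide this interval into at most $6\beta^2\Theta/\ell$ blocks of length at most $\ell$. Translate time so that a given block starts at $0$.

Write (4.5) as $u=\Pi E$. Duhamel's formula and (9.4) give
$$\Delta u(t)=\Pi\big[e^{-i\omega t}v(0)\big]+\int_0^t\Pi\big[e^{-i\omega(t-s)}\Delta B(u(s))\big]ds+\mathcal R(t),\tag{9.5}$$
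where $|\mathcal R|\le C_{\sigma,\ell}(\lambda+w^5)d$. We choose $\lambda_0$ so that $|\mathcal R|\le\kappa d/4$ for $L_0$ large.

In the integral term, $\gamma$ may be moved to the real circle. The integrand is therefore at most $C|\Delta u(s)|$.

*Step 3: The first term of (9.5).* By (2.1), $\operatorname{Im}\omega\le C\sigma^2$ on $\gamma$. Thus the operator
$$f\mapsto\Pi[e^{-i\omega t}f],\qquad C(\gamma)\to L^\infty(0,\ell),$$
has norm at most $\kappa^{-C}$. We approximate it by splitting $\gamma$ into two parts.

Where $\operatorname{dist}(\operatorname{Re}k,\pi\mathbb Z)\le\sqrt\sigma$, we have $|\omega-\omega_\pm|\le C\sigma$ for one choice of sign. A Taylor polynomial of degree $C\sigma\ell$ approximates $e^{-i(\omega-\omega_\pm)t}$ to within $e^{-\sigma\ell}\le\kappa^3$.

On the rest of $\gamma$, we have $\operatorname{Im}\omega\le-c\sigma^{3/2}$. Hence $|e^{-i\omega t}|\le\kappa^3$ for $t\ge C\sqrt\sigma\,\ell$. For smaller $t$, a Taylor polynomial of degree $C\sqrt\sigma\,\ell$ gives the same accuracy.

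The operator is therefore within $\kappa^2$ of one of rank $C\sqrt\sigma\,\ell$. By (9.4) and the volume estimate, a division into $\kappa^{-C\sqrt\sigma\ell}$ pieces makes the first term of (9.5) at most $\kappa d/4$ within each piece.

*Step 4: The integral term.* Divide the block into $C\ell$ intervals $[s_i,s_{i+1}]$ of length at most $1$. Take them so short that integration over one of them contributes at most $\frac14\sup_{[s_i,s_{i+1}]}|\Delta u|$ to (9.5).

Suppose that $|\Delta u|\le\kappa d$ on $[0,s_i]$ within a piece. The contribution of $[0,s_i]$ is $\Pi[e^{-i\omega(t-s_i)}\Delta f]$, where
$$f=\int_0^{s_i}e^{-i\omega(s_i-s)}B(u(s))\,ds,\qquad|\Delta f|_{\mathbb T}\le C\ell\kappa d.$$
Expand the exponential to order $C\log\ell$. By the volume estimate, a further division into $\exp(C\log^2\ell)$ pieces makes this contribution at most $\kappa d/4$ on $[s_i,s_{i+1}]$.

On that interval, (9.5) now gives
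$$\sup|\Delta u|\le\tfrac34\kappa d+\tfrac14\sup|\Delta u|.$$
So $|\Delta u|\le\kappa d$ there too, and we continue to the next interval.

*Step 5: Iteration.* For $\kappa$ small, $\log^2\ell\le\sqrt\sigma\log(1/\kappa)$. Each block then costs a factor $\kappa^{-C\sqrt\sigma\ell}$. Passing from $d$ to $\kappa d$ costs $\kappa^{-C\sqrt\sigma\beta^2\Theta}$.

Starting from $d=2M$, at most $2\alpha L/\log(1/\kappa)$ such steps reach $d\le\delta w^{10}$. The proposition follows from (9.4). ∎

### 9.3 The resonance conditions

Fix a smooth $a\ge0$ with $\int a=1$, supported in $|k+\pi/2|\le1/(20+8\rho)$. Define
$$\mathsf K_x(t)=\int a(k)e^{i(kx+\omega(k)t)}dk,\qquad(\mathcal TG)(t_0)=\sum_{|x|\le2\rho}\int\mathsf K_x(t-t_0)G_x(t)\,dt.$$
The kernels decay rapidly, and
$$\operatorname{Re}\big(e^{i\pi x/2}\mathsf K_x(t)\big)\ge\cos\tfrac12\qquad(|t|\le\mu,\ |x|\le2\rho).\tag{9.6}$$
Choose $\Gamma\ge1$ and $c_*$ so that
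$$2\sum_{l\ge1}\ \sup_{|t|\ge l\Gamma,\ |x|\le2\rho}|\mathsf K_x(t)|\le\frac1{10},\qquad c_*=\frac1{4(8\rho+1)(2\Gamma+1)}.\tag{9.7}$$
Neither constant depends on $\sigma$.

The function $\mathcal TG$ measures the emission of the source at level $j$. The next lemma says that it is almost determined by the cell.

**Lemma 9.3.** *For two members of one cell, $\|\mathcal T\Delta G\|_\infty\le Cw^7$.*

*Proof.* Let $f$ be holomorphic on $\Omega'$. Lemma 8.1(b), the formula for $S_j$ and two integrations by parts give
$$\Big|\int\frac{a}{S_j}\,e^{i\omega t}f\,dk\Big|\le\frac{CN^2w^{-1}|f|_{\Omega'}}{1+t^2}\le\frac{w^{-2}|f|_{\Omega'}}{1+t^2}.$$
Multiply the first component of (9.3) by $aS_j^{-1}e^{i\omega(t-t_0)}$, and integrate in $k$ and then in $t$. The terms containing $v$ form a time derivative. Its integral vanishes because $v$ is bounded on $\Omega'$. What remains is
$$\delta\,|\mathcal T\Delta G(t_0)|\le Cw^{-2}(\delta w^9+\delta w^{15}).\qquad∎$$

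**Lemma 9.4.** *Assume $T^\sharp\ge6\Gamma+3$. For each member of $\mathcal P_j$ there are times $t_1,\dots,t_\nu\in[t_-+1,t_+-1]$, with $\nu\ge c_*\Theta$, having the following property. Call $(t,x,i)$ a visit if*
$$t\in I,\qquad |x|\le2\rho,\qquad\|\tau_x\tilde z(t)-z(t_i)\|_*<w^2.$$
*Then any two visits $(t,x,i)$, $(t',x',i')$ with $|t-t'|\le\Gamma$ satisfy $x=x'$, $i=i'$ and $|t-t'|<\mu$.*

*Proof.* One of the intervals $[0,\Theta_j)$, $(-\Theta_j,0]$ is *self-avoiding*: at two of its times at least $\mu$ apart, the states are more than $w$ apart. We choose the $t_i$ in its middle third.

Say that $t$ *excludes* $t'$ if
$$\|\tau_yz(t+s)-z(t')\|_*\le w^{3/2}\quad\text{for some }|s|\le\Gamma,\ |y|\le4\rho.$$
Suppose $t$ excludes two times $t',t''$ of the middle third with the same $y$, and with shifts $s',s''$. Gronwall's inequality gives
$$\|z(t'+s''-s')-z(t'')\|_*\le Cw^{3/2}<w.$$
Here we use translation invariance in case (Hom), and $y=0$ in case (Loc). Self-avoidance gives $|t'-t''|\le2\Gamma+1$.

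Each time therefore excludes a set of measure at most $(8\rho+1)(2\Gamma+1)$ in the middle third. A greedy choice yields $\nu\ge c_*\Theta$ times, none excluded by an earlier one.

Take two visits with $s=t'-t\in[-\Gamma,\Gamma]$. Between them there are boundedly many jumps, each of size $Cw_{j+1}$. Gronwall's inequality gives
$$\|\tau_yz(t_i+s)-z(t_{i'})\|_*\le Cw^2,\qquad y=x'-x.$$
The same holds with the visits interchanged. Thus $t_i$ and $t_{i'}$ exclude each other, and $i=i'$.

If $y\ne0$, iteration gives $\|\tau_{ly}z(t_i+ls)-z(t_i)\|_*\le Cw^2$ for $l=2\rho+1$. The first of these states has size at most $\eta$ on $[-\rho,\rho]$, which contradicts (6.1). So $y=0$, and self-avoidance gives $|s|<\mu$. ∎

### 9.4 Closing the estimates

Choose $\sigma$ small enough for all the preceding statements, and so that $C_0\sqrt\sigma\,\alpha\beta^2\le c_*/4$. Then take
$$T^\sharp\ge\max(T_*,\ \ell,\ 6\Gamma+3,\ 20\beta/c_*),$$
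and any sufficiently small $\lambda\le\lambda_0$. Next choose $\Psi$ by Proposition 7.1, and finally take $L_0$ large.

By (9.2) and Proposition 9.2, the number of cells with a given $\Theta$ is at most
$$w^{-3c_*\Theta/4}.\tag{9.8}$$
Since $\Theta\le L^2+1$, there are at most $e^{CL^3}$ cells in all. Select a representative of each cell, together with its times $t_i$ from Lemma 9.4.

*Projections.* We claim there are linear maps $\Lambda_l:\mathcal H\to\mathbb R^3$, $1\le l\le\lceil L^4\rceil$, with two properties. First, they depend only on the sites $|x|\le3L/\sigma$ and satisfy $|\Lambda_lz|\le L\|z\|_*$. Second, for each representative, some $l$ satisfies
$$|\Lambda_l(\tau_x\tilde z(t)-z(t_i))|\le5w^4\ \Longrightarrow\ (t,x,i)\text{ is a visit}\tag{9.9}$$
for all $t\in I$, $|x|\le2\rho$ and $i\le\nu$.

To prove this, take
$$\Lambda_lz=\sum_{|x|\le3L/\sigma}e^{-2\sigma|x|}A_{l,x}z_x,$$
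where the $3\times2$ matrices $A_{l,x}$ have independent standard Gaussian entries. Each map has $O(L)$ entries, so the norm bounds all hold with probability tending to one.

The omitted sites contribute $O(w^6)$ to the norm $\|\cdot\|_*$ of a bounded state. A given difference of states of norm at least $w^2/2$ therefore has image of length at most $6w^4$ with probability at most $Cw^6$.

Apply this to all $x$ and $i$, and to a grid of times of spacing $w^5$ in $[t_-,t_+)$. There are at most $CL^4w^{-5}$ such differences, so a given $l$ fails on the grid with probability less than $1/2$. Success on the grid, together with the norm bound, implies (9.9). Since $e^{CL^3}2^{-L^4}\to0$, the claim follows. Fix these maps.

*The random function.* Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $[-1,1]^3$, and supported in $[-2,2]^3$. Set
$$g(z)=\sum_l\sum_{b\in\mathbb Z^3}\xi_{l,b}\,\vartheta(w^{-4}\Lambda_lz-b),$$
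where the $\xi_{l,b}$ are independent and uniform on $[-1,1]$. Derivatives of order $i$ are bounded by $CL^4(Lw^{-4})^i$, so every such $g$ is admissible.

Fix a cell. Let $\tilde z$ be its representative, and let $G^*$ be the function $G$ of that representative. Put
$$G^g_x(t)=1_I(t)(\chi g)(\tau_x\tilde z(t)).$$
Suppose some member of the cell has $g_j=g$. Its function $G$ differs from $G^g$ by at most $Cw^{-5}\delta w^9$. By Lemma 9.3,
$$\|\mathcal TG^g-\mathcal TG^*\|_\infty\le Cw^7.\tag{9.10}$$
The representative and $G^*$ do not depend on $\xi$. We now estimate the probability of (9.10).

Choose $l$ as in (9.9), and let $b_i$ be a lattice point nearest to $w^{-4}\Lambda_lz(t_i)$. The coefficient of $\xi_{l,b_i}$ in $G^g$ is the non-negative function
$$P^i_x(t)=1_I(t)\,\chi(\tau_x\tilde z(t))\,\vartheta\big(w^{-4}\Lambda_l\tau_x\tilde z(t)-b_i\big).$$
By (9.9), it is non-zero only at visits. Also, $P_0^i=1$ for $|t-t_i|\le w^5$. Lemma 9.4 shows in particular that the $b_i$ are distinct.

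For $\zeta\in\mathbb R^\nu$, the same lemma shows that $\sum_i\zeta_iP^i$ consists of pulses separated by gaps of at least $\Gamma$. Each pulse has length at most $\mu$, involves one value of $x$, and has one sign.

Let $m_*$ be the supremum of the absolute values of their integrals. Then $m_*\ge2w^5\max_i|\zeta_i|$. Evaluate $\mathcal T$ at a time in a pulse whose integral has size at least $0.9m_*$. By (9.6) and (9.7),
$$\Big\|\mathcal T\sum_i\zeta_iP^i\Big\|_\infty\ge\big(0.9\cos\tfrac12-0.1\big)m_*\ge w^5\max_i|\zeta_i|.$$

Condition on all coefficients other than the $\xi_{l,b_i}$. The values of these $\nu$ coefficients that satisfy (9.10) lie in a cube of side $Cw^2\le w$. Thus (9.10) has probability at most $w^\nu\le w^{c_*\Theta}$.

By (9.8), the probability that (9.10) holds for some cell is at most
$$\sum_{\Theta\ge T^\sharp}w^{c_*\Theta/4}<1.$$
Some admissible $g$ therefore belongs to no member of $\mathcal P_j$, and we take it as $g_j$.

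After doing this for $j=0,\dots,K$, the interaction (8.1) lies in $\mathcal U(M,\varepsilon)$ and satisfies $\|\Phi-\Phi^0\|_n\le\lambda$. Since $\lambda$ was arbitrarily small, Theorems 6.1 and 5.1 are proved. ∎

## 10 Summary and Discussion

For generic Hamiltonians in the two classes considered, radiation leaves only periodic localized motions, at every amplitude. When the anharmonicity is spatially localized, these motions attract all bounded solutions.

The proof uses the size of the space of interactions. Dependence on momenta allows a source that emits in one direction. Unbounded range allows it to be placed far from the core. In case (Hom), the topology controls only two derivatives at the vacuum.

The theorem therefore does not decide the question for a specified chain, such as the quartic one, or for generic on-site potentials. Two further questions remain open here: convergence to a single periodic orbit, and the behavior of solutions of the translation invariant chain that do not stay localized.

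## 11 Appendix

### 11.1 Proof of Lemma 4.3

By time translation, take $t=0$. The functions $Z(F(z(s)))$ are holomorphic and uniformly bounded for $|\operatorname{Im}k|<8\sigma$. Define
$$
Z^\natural(k)=\begin{cases}\displaystyle\int_{-\infty}^0e^{i\omega s}Z(F(z(s));k)\,ds,&\operatorname{Im}\omega(k)<0,\\[2mm]\displaystyle-\int_0^\infty e^{i\omega s}Z(F(z(s));k)\,ds,&\operatorname{Im}\omega(k)>0.\end{cases}
$$
Then $|Z^\natural|\le C/|\operatorname{Im}\omega|$.

Test $Z^\natural(\cdot+iy)$ against $a\in C_c^\infty(\mathbb T\setminus\{0,\pi\})$. Two integrations by parts in $k$ bound the time integrand by $C(1+|s|)^{-2}$, uniformly for small $y$. By (4.2), both boundary values of $Z^\natural$ equal $Z(z(0))$.

Holomorphic functions of polynomial growth on the two sides of an interval continue each other if their distributional boundary values agree [H, §3.1]. Hence $Z(z(0))$ extends to the cylinder minus the lines $\operatorname{Re}k\in\pi\mathbb Z$.

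For $\operatorname{Im}k<0$, define
$$E_+=Z^\natural-\sum_{x\le0}(\omega q_x+ip_x)e^{ikx}.$$
Away from $0$ and $\pi$, its boundary values agree with those of the original series. This extends $E_+$ to $\mathcal D$, with $|E_+|\le C/|\operatorname{Im}\omega|$. Averaging $\log|E_+|$ over discs gives uniform bounds on compact subsets. Reflection treats $E_-$, and (4.3) extends by analytic continuation.

Fourier inversion on $\operatorname{Im}k=\sigma$, followed by deformation to $\gamma$, gives (4.5). Here we use that $\omega^{\pm1}$ have real Fourier coefficients. Thus
$$|z^1_x-z^2_x|\le Ce^{\sigma|x|}|E(z^1)-E(z^2)|_\gamma,$$
which implies the first inequality of (4.4).

For the second, put $d=\|z^1-z^2\|_*$. Then
$$|z_x^1-z_x^2|\le\min(2M,\,de^{2\sigma|x|})\le Cd^{1/8}e^{\sigma|x|/4}.$$
So $|E(z^1)-E(z^2)|\le Cd^{1/8}$ for $\operatorname{Im}k\ge\sigma/2$.

Every other point $k\in\Omega\cup\Omega'$ has $|\operatorname{Im}k|\le3\sigma/2$ and $\operatorname{dist}(\operatorname{Re}k,\pi\mathbb Z)\ge9\sigma$. Apply the three circles theorem with center $\operatorname{Re}k+i\sigma$ and radii $\sigma/2$, $3\sigma$, $6\sigma$. The exponent is $\log2/\log12>1/4$, which proves (4.4). ∎

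### 11.2 Proof of Lemma 8.1

The Fourier coefficients of $S_j$ are supported in $[N,2N]$, and their absolute values sum to $1$. Define $h^\flat$ by $Z(h^\flat)=S_j$. Since $1/\omega$ is holomorphic,
$$|h^\flat_x|\le Ce^{-c_0\operatorname{dist}(x,[N,2N])}.$$
Let $h_j$ be the restriction of $h^\flat$ to $[N/2,3N]$. Then $\|h_j\|\le C$ and, since $\sigma\le c_0/50$,
$$|h_j-h^\flat|_\sigma\le Ce^{-\sigma N}\le Cw^{100},\qquad|h_j|_\sigma\le CNe^{24\sigma N}\le w^{-2401}.$$

(a) It remains to bound $S_j$ on $\Omega$. Where $\operatorname{Im}k\ge\sigma/2$, we have $|S_j|\le e^{-\sigma N/2}\le w^{50}$.

Elsewhere in $\Omega$, $\operatorname{Re}k\in[0,\pi]$ and $|\operatorname{Im}k|\le3\sigma/2$. For small $\sigma$, we have $|1+ie^{ik}|/2\le0.8$ there. Hence
$$|S_j|\le Cw^{-150}(0.8)^{1000L}\le w^{50}.$$

(b) On the stated arc, $|S_j|\ge(\cos\frac1{40})^{N'}\ge w$.

(c) Write $h_j=(h^q,h^p)$, so that $\varphi_j(z)=\sum_x(h^q_xp_x-h^p_xq_x)$. Only sites $x\ge1$ occur. Parseval's identity gives
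$$\varphi_j(z)=\operatorname{Im}\frac1{2\pi}\int_{\mathbb T}E_+(z;k)\,e^{-iNk}\Big(\frac{1-ie^{-ik}}2\Big)^{N'}\frac{dk}\omega+O(w^{100}).$$

By Lemma 4.3, the arc $[-\pi+10\sigma,-10\sigma]$ can be pushed down to $\operatorname{Im}k=-\sigma$, adding two vertical segments. On the lowered arc, $|e^{-iNk}|\le w^{100}$ and $|1-ie^{-ik}|/2\le1$.

On the vertical segments and the remaining real arc, $|e^{-iNk}|\le1$ and $|1-ie^{-ik}|/2\le0.8$. The function $E_+$ is uniformly bounded on the deformed part, and bounded in $L^2$ on the real part. Thus $|\varphi_j(z)|\le Cw^{50}$.

Finally, $E_+(\tau_xz)$ differs from $e^{-ikx}E_+(z)$ by a finite sum that is holomorphic and bounded in the cylinder. The same argument therefore applies to $\tau_xz$ for $|x|\le2\rho$. ∎
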